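\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\re}{Re}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\U}{{\mathbb U}}

\title[Similarity of compact composition operators]{Similarity of compact composition operators and holomorphic semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Self-maps of the unit disc which are conjugate by an automorphism induce similar composition operators on $H^2$. We settle the converse question for compact composition operators. Let $\nu$ be the local degree of the symbol at its fixed point. If $\nu\le 2$, the converse holds. If $\nu\ge3$, a similarity class contains at most $\nu-1$ conjugacy classes, and this bound is attained. For every $\nu$, unitary equivalence holds exactly when the symbols are conjugate by a rotation.
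\end{abstract}
\maketitle

\section{Introduction}
Each holomorphic self-map $\varphi$ of the open unit disc $\D$ defines a bounded operator $C_\varphi f=f\circ\varphi$ on the Hardy space $H^2$. Two such maps are \emph{conjugate} if $\psi=\alpha^{-1}\circ\varphi\circ\alpha$ for an automorphism $\alpha$ of $\D$. In that case
\[C_\alpha C_\varphi=C_\psi C_\alpha,\]
so that $C_\varphi$ and $C_\psi$ are similar, and even unitarily equivalent if $\alpha$ is a rotation. There is no converse for general symbols: $C_{z^2}$ and $C_{z^3}$ are unitarily equivalent, each being the direct sum of the identity on $\C$ and a shift of infinite multiplicity. For compact operators the following problem remains:
\begin{center}
\medskip
if $C_\varphi$ and $C_\psi$ are compact and similar,\\ must $\varphi$ and $\psi$ be conjugate?
\medskip
\end{center}

This problem and its unitary version go back to R.~K.~Campbell-Wright \cite{CW1,CW2}, who obtained positive answers under additional hypotheses; see also \cite[Chap.~9]{CM}. (These works are cited from memory, so we do not reproduce the hypotheses. None of their results on equivalence is used below.) Later papers deal with similarity to an isometry \cite{Ba} or to a contraction \cite{Ma}, and with equivalence to Toeplitz operators \cite{CG}. We know of no earlier solution of either version. Note that the spectrum of a compact $C_\varphi$ detects only the number $\varphi'(p)$, where $p$ is the fixed point of $\varphi$ \cite{CS}.

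We answer both questions, with no assumption of univalence or boundary regularity, and for the larger class of Riesz operators. The answer depends on the order $\nu$ of the zero of $\varphi-p$ at $p$.

In Section~\ref{sec:sing} we show that the answer is positive if $\nu\le2$, and that for $\nu\geq 3$ the map $\psi$ belongs to an explicit list of at most $\nu-1$ conjugacy classes (Theorem~\ref{th:rigid}). In Section~\ref{sec:flow} we use holomorphic semiflows to show that this bound is attained for every $\nu\ge3$. For instance, if
\[\varphi(z)=\tfrac13z^3+\tfrac16z^5,\]
then $C_\varphi$ and $C_{-\varphi}$ are compact and similar, although $\varphi$ and $-\varphi$ are not conjugate. Section~\ref{sec:nec} contains a necessary condition for this phenomenon. The results are collected in Section~\ref{sec:concl}, together with the classification up to unitary equivalence and a description of the symbols for which the finite list is not decided. Other Banach spaces are treated in Section~\ref{sec:other}.

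The method is adapted from W.~Arendt and I.~Chalendar \cite{AC}, who proved, on a large class of spaces, that a semigroup generated by $f\mapsto Gf'$ is induced by a global semiflow (see also \cite{GY}). Their idea is that if the local flow left the domain, then the operators, which are globally defined, would produce a holomorphic extension across a boundary where none can exist. We put a similarity $S$ in the place of the semigroup. The Cauchy kernel of $S$ is holomorphic for $|\zeta|>|z|$, and it cannot be extended across certain discs $\zeta=\theta z$ in the boundary of this set. The equation $SC_\varphi=C_\psi S$ would produce such an extension unless these rotations relate $\varphi$ to $\psi$.

\section{Triangular operators}\label{sec:tri}
We write $\varphi_k$ for the $k$-th iterate of $\varphi$ and $\varphi^n$ for its $n$-th power. The Taylor coefficients of $f$ are $\widehat f(n)$, the unit circle is $\T$, and $\U_N$ is the group of $N$-th roots of unity. We put $X_n=z^nH^2$. All symbols are assumed nonconstant; the constant ones are mutually conjugate and induce exactly the composition operators of rank one.

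A bounded operator $W$ is a \emph{Riesz operator} if $W-\mu$ is Fredholm, necessarily of index $0$, for all $\mu\ne0$. Compact operators have this property. If $C_\varphi$ is a Riesz operator, then $\varphi$ has a fixed point $p\in\D$ \cite{BS}. As $C_\varphi$ is not invertible, $\varphi$ is not an automorphism, so $p$ is unique and $|\varphi'(p)|<1$. After conjugating both symbols, our problem thus reduces to the following situation:
\[
(H)\qquad
\begin{array}{l}
\varphi(0)=\psi(0)=0,\ C_\varphi\text{ is a Riesz operator, and }SC_\varphi=C_\psi S,\\
\text{where }S\text{ is a bounded invertible operator on }H^2.
\end{array}
\]

\begin{prop}\label{prop:tri}
Assume $(H)$. Then $\varphi'(0)=\psi'(0)$ and $SX_n=X_n$ for all $n\ge0$.
\end{prop}

When $\varphi'(0)=0$ the spectrum does not see the spaces $X_n$ for $n\ge2$, and we need an estimate.

\begin{lem}\label{lem:nev}
Let $n\ge1$, $f\in X_{n+1}$, $0\ne h\in X_1$ and $\eta>0$. There is a constant $C$ such that
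\[\|f\circ\chi\|^2\le\eta\|\chi^n\|^2+C\|h\circ\chi\|^2\]
for all holomorphic $\chi:\D\to\D$ with $\chi(0)=0$.
\end{lem}
\begin{proof}
Replacing $\chi$ by $\chi(r\,\cdot)$ and letting $r\uparrow1$, we may assume that $\chi$ is holomorphic near $\overline\D$ and $\|\chi\|_\infty<1$. By Jensen's formula, the Nevanlinna counting function of $\chi$ is
\[{\mathcal N}(w)=\frac1{2\pi}\int_0^{2\pi}\log\big|1-\chi(e^{it})/w\big|\,dt\qquad(w\ne0).\]
It is nonnegative and subharmonic on $\C\setminus\{0\}$, and it vanishes for $|w|\ge1$. For $u\in X_1$ we have the Littlewood--Paley identity and the change of variables formula (see \cite{Sh}):
\[\|u\|^2=\frac2\pi\int_\D|u'|^2\log\frac1{|w|}\,dA,\qquad
\|u\circ\chi\|^2=\frac2\pi\int_\D|u'|^2{\mathcal N}\,dA.\]
Choose $0<\varepsilon<1/2$ such that $|f'(w)|^2\le\eta|nw^{n-1}|^2$ and $h'(w)\ne0$ for $0<|w|\le2\varepsilon$. Let $\mu=\max_{|w|=\varepsilon}{\mathcal N}(w)$. The sub-mean value inequality on discs of radius $\varepsilon/2$ gives $\mu\le C_1\|h\circ\chi\|^2$, with $C_1$ independent of $\chi$. By the maximum principle, ${\mathcal N}(w)\le\mu\log|w|/\log\varepsilon$ for $\varepsilon\le|w|\le1$. Splitting the integral at $|w|=\varepsilon$, we get
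\[\|f\circ\chi\|^2\le\eta\|\chi^n\|^2+\frac{\mu\|f\|^2}{\log(1/\varepsilon)}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:tri}]
Let $\lambda=\varphi'(0)$, with $\lambda^0=1$. We have $(C_\varphi-\lambda^n)X_n\subset X_{n+1}$, so an eigenvector with a zero of exact order $n$ at $0$ has eigenvalue $\lambda^n$. Let $\mu\ne0$. Since $X_n$ has finite codimension, $C_\varphi-\mu$ is Fredholm of index $0$ on $X_n$. Hence it is bijective on $X_n$ if $\mu\notin\{\lambda^m:m\ge n\}$. If $\mu=\lambda^m$ with $m\ge n$, it is not surjective, as one sees on $X_n/X_{m+1}$. In particular,
\begin{equation}\label{eq:range}
(C_\varphi-\lambda^n)X_n=X_{n+1}\quad\text{whenever }\lambda^n\ne0.
\end{equation}
The same applies to $\psi$. Taking $n=0$ gives $SX_1=X_1$. Now $\lambda$ is the only point of largest modulus in the spectrum of $C_\varphi|_{X_1}$, so $\psi'(0)=\lambda$. If $\lambda\ne0$, we conclude from \eqref{eq:range} by induction.

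Let $\lambda=0$, and suppose that $SX_n=X_n$ for some $n\ge1$. Put
\[\beta_k=\|C_\varphi^kz^n\|>0,\qquad\beta_k'=\|C_\psi^kz^n\|>0.\]
For $f\in X_n$, Lemma~\ref{lem:nev} applied to $f-\widehat f(n)z^n$ and $h=z^n$ gives $\|C_\psi^kf\|=O(\beta_k')$. Taking $f=Sz^n$ we find $\beta_k=O(\beta_k')$. By symmetry $\beta_k'=O(\beta_k)$.

Since $C_\varphi|_{X_1}$ is quasinilpotent, $\beta_{k+1}/\beta_k\to0$ along a subsequence, and then $\beta'_{k+1}/\beta'_k\to0$ along the same subsequence. Apply Lemma~\ref{lem:nev} with $h=\varphi^n$ and $\chi=\varphi_k$, so that $\|h\circ\chi\|=\beta_{k+1}$, and do the same for $\psi$. As $\eta$ is arbitrary, we obtain along the subsequence
\[\frac{\|C_\varphi^kf\|}{\beta_k}\to|\widehat f(n)|,\qquad
\frac{\|SC_\varphi^kf\|}{\beta'_k}=\frac{\|C_\psi^kSf\|}{\beta'_k}\to|\widehat{Sf}(n)|\]
for all $f\in X_n$. One limit vanishes if and only if the other does. Thus $SX_{n+1}=X_{n+1}$.
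\end{proof}

\section{Singular directions}\label{sec:sing}
Let $S$ be a bounded operator with $SX_n\subset X_n$ for all $n$. Write
\[Sz^n=z^ng_n,\qquad c_n=g_n(0).\]
Since $\|g_n\|\le\|S\|$, the functions
\[F(z,x)=\sum_{n\ge0}g_n(z)x^{-n},\qquad K(z,\zeta)=\sum_{n\ge0}\frac{z^ng_n(z)}{\zeta^{n+1}}\]
are holomorphic for $z\in\D$ and $|x|>1$, respectively $|\zeta|>|z|$. For $z\ne0$ we have $K(z,\zeta)=F(z,\zeta/z)/\zeta$. Moreover,
\begin{equation}\label{eq:cauchy}
(Sf)(z)=\sum_{n\ge0}\widehat f(n)z^ng_n(z)=\frac1{2\pi i}\int_{|\zeta|=r}K(z,\zeta)f(\zeta)\,d\zeta
\end{equation}
for $f\in H^2$ and $|z|<r<1$.

A point of $\D\times\T$ is \emph{regular} if there is a holomorphic function on a neighborhood of it which agrees with $F$ where $|x|>1$. Otherwise it is \emph{singular}. The set of \emph{singular directions} of $S$ is
\[\Theta=\{\theta\in\T:(0,\theta)\text{ is singular}\}.\]

\begin{thm}\label{th:key}
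Assume $(H)$. Then $\Theta\ne\emptyset$, and for each $\theta\in\Theta$ there is $\theta'\in\Theta$ such that
\[\theta\,\psi(z)=\varphi(\theta'z)\quad\text{for all }z\in\D.\]
\end{thm}

Three lemmas prepare the proof. The first is an instance of Hartogs' classical principle of propagation of singularities. It supplies the boundary across which no extension is possible.

\begin{lem}\label{lem:hartogs}
The set of singular points is $\D\times\Theta$.
\end{lem}
\begin{proof}
Let $(z_0,\theta)$ be regular. We show that $(z,\theta)$ is regular for all $z\in\D$. Expand $F(z,x)=\sum_ka_k(z)(x-2\theta)^k$ for $|x-2\theta|<1$, and put
\[\ell(r)=\limsup_{k\to\infty}\frac1k\log\max_{\Delta_r}|a_k|,\qquad
\Delta_r=\Big\{z:\Big|\frac{z-z_0}{1-\overline{z_0}z}\Big|\le r\Big\}.\]
Cauchy's estimates give $\ell(r)\le0$ for all $r<1$. The disc $|x-2\theta|\le1$ meets $\overline\D$ only at $\theta$. Hence, for small $r$, the function $F$ extends to a neighborhood of the product of $\Delta_r$ with this closed disc, and $\ell(r)<0$. By Hadamard's three circles theorem, $\ell(r)<0$ for all $r<1$. So the series converges uniformly near each point $(z,\theta)$ and extends $F$ there.
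\end{proof}

Now suppose that $\varphi(0)=\psi(0)=0$ and $SC_\varphi=C_\psi S$; for the moment $S$ need not be invertible. Put $M_\varphi(r)=\max_{|z|=r}|\varphi(z)|$. If $|w|>1$, then $S$ maps $1/(w-\cdot)$ to $K(\cdot,w)$. Hence \eqref{eq:cauchy} gives
\begin{equation}\label{eq:transfer}
K(\psi(z),w)=\frac1{2\pi i}\int_{|\zeta|=r}\frac{K(z,\zeta)}{w-\varphi(\zeta)}\,d\zeta\qquad(|z|<r<1).
\end{equation}
By analytic continuation in $w$, this holds for $|w|>\max\{M_\varphi(r),|\psi(z)|\}$.

Let $\nu$ be the order of the zero of $\varphi$ at $0$. Fix $0<R<1$ such that $\varphi\varphi'\psi\psi'$ has no zero in $0<|\zeta|\le R$, and let $\rho=\min_{|\zeta|=R}|\varphi(\zeta)|$. For $0<|w|<\rho$ the equation $\varphi(\zeta)=w$ has exactly $\nu$ roots $\zeta_1(w),\dots,\zeta_\nu(w)$ in $|\zeta|<R$. They are simple, hence locally holomorphic in $w$.

\begin{lem}\label{lem:res}
There is a function $K_0$, holomorphic for $|z|<R$, $|w|<\rho$, such that
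\begin{equation}\label{eq:res}
K(\psi(z),w)=K_0(z,w)+\sum_{l=1}^\nu\frac{K(z,\zeta_l(w))}{\varphi'(\zeta_l(w))}
\end{equation}
whenever $\max\{M_\varphi(|z|),|\psi(z)|\}<|w|<\rho$.
\end{lem}
\begin{proof}
Let $K_0$ be the right side of \eqref{eq:transfer} with $r=R$. Given $(z,w)$, choose $|z|<r<R$ with $M_\varphi(r)<|w|$. Then \eqref{eq:transfer} holds for this $r$, and all the roots $\zeta_l(w)$ lie in $r<|\zeta|<R$. Apply the residue theorem to this annulus.
\end{proof}

From now on we assume $(H)$.

\begin{lem}\label{lem:max}
We have $\Theta\ne\emptyset$ and $M_\varphi=M_\psi$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:tri}, the diagonal entries of $S^{-1}$ are $1/c_n$. Thus
\begin{equation}\label{eq:diag}
\|S^{-1}\|^{-1}\le|c_n|\le\|S\|.
\end{equation}
So $\T$ is the circle of convergence of $F(0,x)=\sum c_nx^{-n}$, and it contains some $\theta\in\Theta$.

Suppose that $M_\psi(r)>M_\varphi(r)$ for some $r$. Choose $z_0$ with $|z_0|<r$, $|\psi(z_0)|>M_\varphi(r)$ and $\psi'(z_0)\ne0$. The right side of \eqref{eq:transfer} is holomorphic near $(z_0,\theta\psi(z_0))$. Near this point
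\begin{equation}\label{eq:coord}
y=\psi(z),\qquad x=w/\psi(z)
\end{equation}
are holomorphic coordinates, and $F(y,x)=wK(\psi(z),w)$ for $|x|>1$. Hence $(\psi(z_0),\theta)$ is regular, contrary to Lemma~\ref{lem:hartogs}. So $M_\psi\le M_\varphi$, and the same argument for $S^{-1}$ gives equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:key}]
Let $\theta\in\Theta$. The function $M=M_\varphi=M_\psi$ is continuous and strictly increasing, hence differentiable almost everywhere. Let $r>0$ be a point of differentiability with $M(r)<\rho$. Choose $z_0$ with $|z_0|=r$ and $|\psi(z_0)|=M(r)$, and put $w_0=\theta\psi(z_0)$.

\medskip
\textbf{Claim.} There is $\zeta_0\in z_0\Theta$ such that $\varphi(\zeta_0)=w_0$.

\medskip
Suppose not. Since $|w_0|=M(r)$, each quotient $\zeta_l(w_0)/z_0$ has modulus at least $1$, and none lies in $\Theta$. By Lemma~\ref{lem:hartogs}, each term on the right of \eqref{eq:res} extends holomorphically to a neighborhood of $(z_0,w_0)$. Multiply by $w$ and pass to the coordinates \eqref{eq:coord}. We obtain a holomorphic function on a small bidisc centered at $(\psi(z_0),\theta)$ which agrees with $F$ where $|w|>M(|z|)$. This open subset is nonempty, as it contains $(z,w)=(z_0,tw_0)$ for $t>1$ close to $1$. The part of the bidisc where $|x|>1$ is connected, so the two functions agree on all of that part. Thus $(\psi(z_0),\theta)$ is regular. This contradicts Lemma~\ref{lem:hartogs} and proves the Claim.

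\medskip
The nonnegative functions $\log M(|z|)-\log|\psi(z)|$ and $\log M(|z|)-\log|\varphi(z)|$ vanish at $z_0$ and $\zeta_0$ respectively. So do their gradients, which means that
\begin{equation}\label{eq:grad}
\frac{z_0\psi'(z_0)}{\psi(z_0)}=\frac{rM'(r)}{M(r)}=\frac{\zeta_0\varphi'(\zeta_0)}{\varphi(\zeta_0)}.
\end{equation}
Since $M_\psi=M_\varphi$, the zero of $\psi$ at $0$ also has order $\nu$. Near $0$ write $\varphi=u^\nu$ and $\theta\psi=v^\nu$ with $u,v$ conformal. The $\nu$ germs $\sigma=u^{-1}\circ(\omega v)$, $\omega\in\U_\nu$, satisfy $\varphi\circ\sigma=\theta\psi$. If $r$ is small, then $\zeta_0=\sigma(z_0)$ for one of them. Logarithmic differentiation of $\varphi\circ\sigma=\theta\psi$ and \eqref{eq:grad} give
\[z_0\sigma'(z_0)=\sigma(z_0).\]
One germ $\sigma$ occurs for a sequence of radii tending to $0$. For it $z\sigma'=\sigma$ identically, so $\sigma(z)=\theta'z$, where $\theta'=\zeta_0/z_0\in\Theta$. The identity $\varphi(\theta'z)=\theta\psi(z)$ extends to $\D$.
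\end{proof}

If $\varphi(0)=0$ and $\varphi$ is not a monomial $cz^\nu$, we put
\[N=\gcd\{n-\nu:\widehat\varphi(n)\ne0\},\qquad\kappa=\gcd(N,\nu-1).\]
For $a,\omega\in\T$, a comparison of coefficients shows that
\begin{equation}\label{eq:sym}
\varphi(\omega z)\equiv a\varphi(z)\quad\Longleftrightarrow\quad\omega\in\U_N\text{ and }a=\omega^\nu.
\end{equation}

\begin{thm}\label{th:rigid}
Assume $(H)$.
\begin{itemize}
\item[(a)] If $\nu=1$, or if $\varphi$ is a monomial, then $\psi$ is conjugate to $\varphi$ by a rotation.
\item[(b)] Otherwise $\psi$ is conjugate by a rotation to $a\varphi$ for some $a\in\U_N$, and $\psi_k$ is conjugate to $\varphi_k$ for some $1\le k\le N$. The maps $a\varphi$, $a\in\U_N$, form exactly $\kappa$ conjugacy classes, and $\kappa$ is the number of automorphisms of $\D$ commuting with $\varphi$.
\end{itemize}
\end{thm}
\begin{proof}
By Theorem~\ref{th:key} there are $\theta_0,\theta_1,\ldots\in\T$ with $\theta_m\psi(z)=\varphi(\theta_{m+1}z)$ for all $m$.

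(a) If $\nu=1$, then $\psi'(0)=\varphi'(0)\ne0$ forces $\theta_0=\theta_1$. If $\varphi$ is a monomial and $\nu\ge2$, then $\psi=a\varphi$ with $a\in\T$, so $\psi(z)=\overline\omega\varphi(\omega z)$ where $\omega^{\nu-1}=a$.

(b) The relations with indices $m$ and $m+1$ give
\[\theta_{m+1}\psi(z/\theta_{m+1})=\frac{\theta_{m+1}}{\theta_m}\varphi(z)=\varphi\Big(\frac{\theta_{m+2}}{\theta_{m+1}}z\Big).\]
By \eqref{eq:sym}, $\theta_{m+1}/\theta_m\in\U_N$ for all $m$, which proves the first assertion. It also follows that $\theta_m=\theta_{m+k}$ for some $m$ and some $1\le k\le N$. Since $\theta_m\psi_k(z)=\varphi_k(\theta_{m+k}z)$, the $k$-th iterates are conjugate.

An automorphism conjugating $a\varphi$ to $a'\varphi$ fixes $0$ and so is a rotation. By \eqref{eq:sym}, the rotation by $\omega$ does this exactly when $\omega\in\U_N$ and $a'=a\omega^{\nu-1}$. The kernel and the cokernel of $\omega\mapsto\omega^{\nu-1}$ on $\U_N$ both have $\kappa$ elements.
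\end{proof}

\section{Similarities induced by semiflows}\label{sec:flow}
We next show that the factor $a$ in Theorem~\ref{th:rigid} cannot be omitted. Let $\varphi(0)=0$ and $\nu\ge2$, and suppose that $\varphi$ is not a monomial. Define
\[q(z)=\frac{z\varphi'(z)}{\nu\varphi(z)},\qquad P=\prod_{k\ge0}q\circ\varphi_k.\]
Since $q(0)=1$ and $|\varphi_k(z)|\le|z|^{\nu^k}$, the product defines a meromorphic function on $\D$ with $P(0)=1$. (Near $0$ it is $z$ times the logarithmic derivative of the B\"ottcher coordinate.) By construction and by \eqref{eq:sym},
\begin{equation}\label{eq:P}
P=q\cdot(P\circ\varphi),\qquad q(\omega z)=q(z),\qquad P(\omega z)=P(z)\qquad(\omega\in\U_N).
\end{equation}
If $P$ has neither zeros nor poles, we choose the continuous argument vanishing at $0$ and put
\[\osc(\varphi)=\sup_\D\arg P-\inf_\D\arg P.\]
Otherwise we put $\osc(\varphi)=\infty$.

\begin{thm}\label{th:suff}
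If $\osc(\varphi)\le\pi$, then $C_{a\varphi}$ is similar to $C_\varphi$ for every $a\in\U_N$.
\end{thm}

We use two classical results. By Berkson and Porta \cite{BP}, if $h\in\Hol(\D)$ and $\re h\ge0$, then $G(z)=-zh(z)$ generates a global semiflow $(\Phi_t)_{t\ge0}$ on $\D$, and $(C_{\Phi_t})$ is a $C_0$-semigroup on $H^2$ whose generator acts by $f\mapsto Gf'$. By a theorem going back to Kato \cite{Ka} (see \cite[Chap.~3 and~7]{Ha}), if $B$ is injective and $-B$ generates a contraction semigroup $T$ on a Hilbert space, then the imaginary powers $B^{is}$, $s\in\R$, form a group of bounded operators. For a bounded operator $W$ and $r>0$,
\begin{equation}\label{eq:scale}
T(t)W=WT(rt)\ \ (t\ge0)\quad\Longrightarrow\quad B^{is}W=r^{is}WB^{is}.
\end{equation}
Indeed, taking Laplace transforms shows that $W$ intertwines the resolvents of $B$ and $rB$. It therefore intertwines their functional calculi, and $(rB)^{is}=r^{is}B^{is}$.

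\begin{proof}[Proof of Theorem~\ref{th:suff}]
Choose $c\in\T$ with $\re(c/P)\ge0$, and let $(\Phi_t)$ be the semiflow generated by $G=-cz/P$. It fixes $0$, so $T(t)=C_{\Phi_t}|_{X_1}$ is a contraction semigroup by Littlewood's subordination theorem. Its generator $-B$ is injective, since $X_1$ contains no nonzero constant.

By \eqref{eq:P}, $G\varphi'=\nu\,G\circ\varphi$ and $G(\omega z)=\omega G(z)$ for $\omega\in\U_N$. Uniqueness for ordinary differential equations yields
\[\varphi\circ\Phi_t=\Phi_{\nu t}\circ\varphi,\qquad\Phi_t(\omega z)=\omega\Phi_t(z).\]
Hence, by \eqref{eq:scale}, $B^{is}$ commutes with the rotations from $\U_N$, and
\[B^{is}C_\varphi=\nu^{is}C_\varphi B^{is}\quad\text{on }X_1.\]

For $j\in\Z/N\Z$ let $Y_j$ be the closed span of the $z^n$ with $n\ge1$, $n\equiv j$. Then $B^{is}Y_j=Y_j$ and $C_\varphi Y_j\subset Y_{\nu j}$, and $C_{a\varphi}=a^jC_\varphi$ on $Y_j$. We choose $s_j\in\R$ and $u_j\in\T$ such that
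\begin{equation}\label{eq:u}
s_{\nu j}=s_j,\qquad u_{\nu j}\,\nu^{is_j}=a^ju_j\qquad(j\in\Z/N\Z).
\end{equation}
On a cycle $\mathcal C$ of the map $j\mapsto\nu j$, take for $s_j$ a common value $s$ with $\nu^{is|{\mathcal C}|}=\prod_{j\in\mathcal C}a^j$. This is the condition under which the second equation can be solved around $\mathcal C$. Every other $j$ reaches a cycle after finitely many steps, so \eqref{eq:u} defines $s_j$ and $u_j$ recursively.

Let $S1=1$ and $S=u_jB^{is_j}$ on $Y_j$. Then $S$ is bounded and invertible, and for $f\in Y_j$,
\[SC_\varphi f=u_{\nu j}\nu^{is_j}C_\varphi B^{is_j}f=a^jC_\varphi Sf=C_{a\varphi}Sf.\qedhere\]
\end{proof}

\begin{exam}\label{ex:sharp}
Let $\nu\ge3$ and
\[\varphi(z)=\tfrac13z^\nu+\tfrac16z^{2\nu-1}.\]
Then $N=\kappa=\nu-1$. Since $|\varphi(z)|\le|z|/2$, the operator $C_\varphi$ is compact. We have $q(z)-1=Nz^N/(\nu(2+z^N))$, so on $\D$
\[\sum_{k\ge0}|q\circ\varphi_k-1|<\frac N\nu\sum_{k\ge0}2^{-kN}=\frac{\nu-1}{\nu-\nu2^{1-\nu}}\le1.\]
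As $|\arg(1+w)|\le\frac\pi2|w|$ for $|w|<1$, we get $\osc(\varphi)\le\pi$. Thus the $\nu-1$ maps $a\varphi$, $a\in\U_{\nu-1}$, induce similar compact operators. By Theorem~\ref{th:rigid}, no two of them are conjugate.
\end{exam}

\section{A necessary condition}\label{sec:nec}
Some restriction on the argument of $P$ is unavoidable in Theorem~\ref{th:suff}.

\begin{thm}\label{th:nec}
Assume $(H)$, and suppose that $\psi$ is not conjugate to $\varphi$. Then $\osc(\varphi)<\infty$, and $S$ is not diagonal in the basis $(z^n)$.
\end{thm}

We begin with some reductions, which only multiply $S$ by a rotation operator. By Theorem~\ref{th:rigid}, $\nu\ge2$, the map $\varphi$ is not a monomial, and we may assume that $\psi=a\varphi$, where $a\in\U_N$ is not a $(\nu-1)$-th power in $\U_N$. Write $N=N_1N_2$, where $N_1$ is the largest divisor of $N$ coprime to $\nu$. Each element of $\U_{N_2}$ is a $(\nu-1)$-th power in $\U_{N_2}$, so we may assume that $a\in\U_{N_1}$. Note that $\kappa=\gcd(N_1,\nu-1)$. Put
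\[j=N_1/\kappa,\qquad b=a^j,\qquad J=\{n\ge0:n\equiv j\bmod N_1\}.\]
The $(\nu-1)$-th powers in $\U_{N_1}$ form $\U_j$. Hence $b\ne1$ and $0\notin J$. Since $\nu j\equiv j$ modulo $N_1$, we have $n\in J$ if and only if $\nu n\in J$.

Next, $\Theta\subset\U_{N_1}$. Indeed, by Theorem~\ref{th:key} and \eqref{eq:sym}, each $\theta\in\Theta$ equals $\overline a(\theta')^\nu$ with $\theta'\in\Theta\cap\U_N$. By iteration, $\theta^{N_1}$ is a $\nu^k$-th power in $\U_{N_2}$ for every $k$, so $\theta^{N_1}=1$.

Let $\Pi$ be the orthogonal projection onto the closed span of $\{z^n:n\in J\}$. It commutes with $C_\varphi$, because multiplication by $\nu$ permutes the residues modulo $N_1$ and fixes $j$. So Lemma~\ref{lem:res} applies to $S\Pi$. The function $F$ associated with this operator is
\[F_J(z,x)=\sum_{n\in J}g_n(z)x^{-n}=\frac1{N_1}\sum_{\omega\in\U_{N_1}}\omega^jF(z,\omega x),\]
and all its singular points lie in $\D\times\U_{N_1}$. We set $E(z,t)=F_J(z,e^t)$ for $\re t>0$. Then
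\begin{equation}\label{eq:E}
|E(z,t)|\le\frac{\|S\|}{(1-|z|^2)^{1/2}\re t}.
\end{equation}

\begin{lem}\label{lem:freq}
There is $s\in\R$ with $\nu^{is}=b$ such that both
\[\frac1L\sum_{n\in J,\ n\le e^L}c_n\,n^{-1-is}\quad\text{and}\quad\frac1L\sum_{n\in J,\ n\le e^L}c_n^{-1}n^{-1+is}\]
have nonzero limits as $L\to\infty$.
\end{lem}
\begin{proof}
The lowest coefficients in $S(\varphi^n)=\psi^n\cdot(g_n\circ\psi)$ give $c_{\nu n}=bc_n$ for $n\in J$. Therefore $E_0(t)=E(0,t)=\sum_{n\in J}c_ne^{-nt}$ satisfies
\[\sum_{l=0}^{\nu-1}E_0(t+2\pi il/\nu)=\nu b\,E_0(\nu t).\]
The function $E_0$ extends across $i\R\setminus(2\pi i/N_1)\Z$. As $\nu$ and $N_1$ are coprime, the terms with $l\ne0$ are holomorphic at $0$. Thus
\[tE_0(t)=b\,(\nu t)E_0(\nu t)+t\,h(t),\]
with $h$ holomorphic near $0$. For small $\delta>0$ there is $\delta'>0$ such that $E_0$ is holomorphic near the set $\delta\le|t|\le\nu^2\delta$, $|\arg t|\le\pi/2+\delta'$. Repeated use of the last equation continues $E_0$ to $0<|t|\le\delta$, $|\arg t|\le\pi/2+\delta'$. It also shows that $tE_0(t)$ is bounded there, since $|b|=1$ and the terms involving $h$ are dominated by a geometric series.

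We now shift a contour, as in the singularity analysis of Flajolet and Odlyzko \cite{FO}. For $n\in J$,
\[c_{n+N_1}-c_n=\frac{N_1}{2\pi i}\int_{1-\pi i/N_1}^{1+\pi i/N_1}(e^{N_1t}-1)E_0(t)e^{nt}\,dt.\]
The integrand has period $2\pi i/N_1$, and $(e^{N_1t}-1)E_0(t)$ is bounded near $0$ in the above sector. So for a small $\varepsilon>0$, independent of $n$, we may integrate instead along $t=iy-\varepsilon|y|$, $|y|\le\pi/N_1$. This gives $c_{n+N_1}-c_n=O(1/n)$.

Choose $s_0\in\R$ with $\nu^{is_0}=b$, and put $V(\log n)=c_nn^{-is_0}$ for $n\in J$. Then $V$ is Lipschitz on $\log J$ and invariant under translation by $\log\nu$. The increasing union $\bigcup_k(\log J-k\log\nu)$ is dense in $\R$. Hence $V$ extends to a Lipschitz function on $\R$ of period $\log\nu$, which has no zero by \eqref{eq:diag}. By Parseval's formula the Fourier coefficients satisfy
\[\sum_{m\in\Z}\widehat V(m)\,\widehat{(1/V)}(-m)=1.\]
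Choose $m$ giving a nonzero term, and put $s=s_0+2\pi m/\log\nu$. Comparing sums with integrals, we find that the two limits are $\widehat V(m)/N_1$ and $\widehat{(1/V)}(-m)/N_1$.
\end{proof}

\begin{lem}\label{lem:symbol}
Let $s\in\R$ and $\nu^{is}=b$. Let $\gamma$ be a locally uniform limit, along a sequence $L\to\infty$, of the functions
\[\gamma_L=\frac1L\sum_{n\in J,\ n\le e^L}n^{-1-is}g_n.\]
Then $\gamma$ is bounded on $\D$, and $\gamma=\gamma(0)P^{-is}$ near $0$.
\end{lem}
\begin{proof}
The operator $f\mapsto z^{-n}S(z^nf)$ has norm at most $\|S\|$ and maps $z^l$ to $z^lg_{n+l}$. Composing it with a point evaluation, we get
\[\sum_{l\ge0}|z|^{2l}|g_{n+l}(z)|^2\le\frac{\|S\|^2}{1-|z|^2}.\]
Let $|z|^2=1-1/Q$ with an integer $Q\ge2$. Then $|z|^{2l}\ge1/4$ for $l<Q$, so the mean of $|g_n(z)|$ over any $Q$ consecutive indices is at most $2\|S\|$. Hence $|\gamma|\le2\|S\|$ on these circles, and therefore on $\D$.

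For fixed $z$ we have, as $L\to\infty$,
\begin{equation}\label{eq:mellin}
I_L(z):=\int_{e^{-L}}^1E(z,t)\,t^{is}\,dt=\Gamma(1+is)\,L\,\gamma_L(z)+O(1).
\end{equation}
Indeed, the $n$-th term of $E$ contributes $g_n(z)n^{-1-is}\int_{ne^{-L}}^ne^{-u}u^{is}\,du$. This last integral is $\Gamma(1+is)+O(ne^{-L}+e^{-n})$ for $n\le e^L$, and $O(\exp(-ne^{-L}))$ for $n>e^L$.

Let $D_0$ be a disc centered at $0$ on which $|q-1|<1$. Choose $0\ne z_0\in D_0$ with $|\varphi(z_0)|=M_\varphi(|z_0|)<\rho$. Then $q(z_0)$ is real, hence positive. For $(z,t)$ near $(z_0,0)$ put
\[w=\varphi(ze^t),\qquad\tau=\log\frac{\varphi(ze^t)}{\varphi(z)}=\nu q(z)\,t\,(1+O(t)).\]
One of the roots $\zeta_l(w)$ is $ze^t$. At $(z_0,0)$ the others have modulus at least $|z_0|$. They do not lie in $z_0\U_{N_1}$, since $\varphi(\omega z_0)=\omega^\nu\varphi(z_0)\ne\varphi(z_0)$ for $1\ne\omega\in\U_{N_1}$. So in \eqref{eq:res}, written for $S\Pi$, their terms extend holomorphically to a neighborhood of $(z_0,0)$. Moreover $w/\psi(z)=\overline ae^\tau$ and $F_J(y,\overline ae^\tau)=bE(y,\tau)$. Multiplying \eqref{eq:res} by $ze^t\varphi'(ze^t)$, we obtain
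\begin{equation}\label{eq:local}
E(z,t)=b\,E(\psi(z),\tau)\,\frac{\partial\tau}{\partial t}+h(z,t),
\end{equation}
with $h$ holomorphic near $(z_0,0)$. At first this holds where $|w|>M_\varphi(|z|)$, in particular near $(z_0,t)$ for small $t>0$. For small $\delta$ it then holds on the connected set
\[|z-z_0|<\delta,\qquad0<|t|<2\delta,\qquad|\arg t|<\pi/4,\]
on which $|\arg\tau|<\pi/3$.

Fix such a $z$. Multiply \eqref{eq:local} by $t^{is}=(\nu q(z))^{-is}\tau^{is}(1+O(t))$, with principal branches, and integrate over $e^{-L}\le t\le\delta$. By \eqref{eq:E}, both $h$ and the term $O(t)$ contribute $O(1)$. What remains on the right is a constant times the integral of $E(\psi(z),\tau)\tau^{is}\,d\tau$ along a curve. By Cauchy's theorem we may replace this curve by $[e^{-L},1]$ with an error $O(1)$: the segment joining the initial points has length $O(e^{-L})$, and the integrand is $O(e^L)$ on it. Since $b\nu^{-is}=1$, we get
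\[I_L(z)=q(z)^{-is}I_L(\psi(z))+O(1).\]
By \eqref{eq:mellin}, $\gamma=q^{-is}\cdot(\gamma\circ\psi)$ near $z_0$, and hence on $D_0$. Now $\psi(D_0)\subset D_0$ and $\psi_k\to0$. Also $q\circ\psi_k=q\circ\varphi_k$, because $\psi_k/\varphi_k$ is a constant in $\U_N$. Iteration gives $\gamma=\gamma(0)P^{-is}$ on $D_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:nec}]
Take $s$ from Lemma~\ref{lem:freq}. Then $s\ne0$, since $b\ne1$. The functions $\gamma_L$, $L\ge1$, are bounded in $H^2$, so a limit $\gamma$ exists, and $\gamma(0)\ne0$. By Lemma~\ref{lem:symbol},
\[\gamma'/\gamma=-is\,P'/P\]
as meromorphic functions on $\D$. Both logarithmic derivatives have integer residues, so $P$ has neither zeros nor poles. Thus $|\gamma|=|\gamma(0)|e^{s\arg P}$ on $\D$, and $s\arg P$ is bounded above.

The map $\psi$ has the same $\nu$, $N$, $q$ and $P$ as $\varphi$, and $S^{-1}C_\psi=C_{\overline a\psi}S^{-1}$. So we may apply Lemma~\ref{lem:symbol} to $S^{-1}$ and $-s$. Using the second limit in Lemma~\ref{lem:freq}, we see that $-s\arg P$ is bounded above as well. Hence $\osc(\varphi)<\infty$.

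If $S$ were diagonal, then $\gamma$ would be constant. This would give $P=1$ and, by \eqref{eq:P}, $q=1$. But $\varphi$ is not a monomial.
\end{proof}

\section{Conclusion}\label{sec:concl}
We now drop the normalization at the origin. In this section $C_\varphi$ is a compact operator on $H^2$, or more generally a Riesz operator, $p$ is the fixed point of $\varphi$, and $\nu$ is the order of the zero of $\varphi-p$ at $p$.

\begin{thm}\label{th:final}
Suppose that one of the following holds:
\begin{enumerate}
\item $\nu\le2$;
\item the identity is the only automorphism of $\D$ commuting with $\varphi$;
\item there is $z\in\D\setminus\{p\}$ with $\varphi(z)=p$ or $\varphi'(z)=0$.
\end{enumerate}
Then, for a holomorphic self-map $\psi$ of $\D$, the following are equivalent:
\begin{itemize}
\item[(i)] $C_\psi$ is similar to $C_\varphi$;
\item[(ii)] $\psi$ is conjugate to $\varphi$.
\end{itemize}
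For arbitrary $\varphi$ with $\nu\ge3$, the maps satisfying {\rm(i)} form at most $\nu-1$ conjugacy classes, and each of them has an iterate $\psi_k$ conjugate to $\varphi_k$. For every $\nu\ge3$ the bound $\nu-1$ is attained by a compact operator.
\end{thm}
\begin{proof}
We have seen that (ii) implies (i). Given (i), we may assume $(H)$. Under (1) or (2), either part (a) of Theorem~\ref{th:rigid} applies, or part (b) applies with $\kappa=1$. Suppose that (3) holds and $\nu\ge2$. Then $\varphi$ is not a monomial, and $q$ has a zero or a pole. By \eqref{eq:P} so does $P$, and Theorem~\ref{th:nec} gives (ii). The last assertions follow from Theorem~\ref{th:rigid} and Example~\ref{ex:sharp}.
\end{proof}

Theorems~\ref{th:rigid}, \ref{th:suff} and~\ref{th:nec} list all composition operators similar to $C_\varphi$, except when the normalized symbol satisfies $\nu\geq3$, $\kappa>1$ and $\pi<\osc(\varphi)<\infty$. In that case we do not determine which of the other $\kappa-1$ candidate classes occur. For unitary equivalence no case is left over. The following theorem removes the additional hypotheses from the results of Campbell-Wright \cite{CW1}.

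\begin{thm}\label{th:unitary}
The operator $C_\psi$ is unitarily equivalent to $C_\varphi$ if and only if $\psi(z)=\overline\omega\varphi(\omega z)$ for some $\omega\in\T$.
\end{thm}
\begin{proof}
Sufficiency is clear. Let $UC_\varphi=C_\psi U$ with $U$ unitary, and let $p'$ be the fixed point of $\psi$. The fixed vectors of both operators are the constants, so we may assume that $U1=1$. Put
\[\alpha_p(z)=\frac{p-z}{1-\overline pz},\qquad e_{p,n}(z)=\frac{(1-|p|^2)^{1/2}}{1-\overline pz}\,\alpha_p(z)^n.\]
The $e_{p,n}$ form an orthonormal basis, and $e_{p,n}$ spans $\alpha_p^nH^2\ominus\alpha_p^{n+1}H^2$. Proposition~\ref{prop:tri}, applied to $C_{\alpha_{p'}}UC_{\alpha_p}$, shows that $U(\alpha_p^nH^2)=\alpha_{p'}^nH^2$ for all $n$. Hence $Ue_{p,n}=u_ne_{p',n}$ with $u_n\in\T$. Taking inner products with $1$ gives
\[(1-|p|^2)^{1/2}p^n=u_n(1-|p'|^2)^{1/2}(p')^n.\]
In particular $|p|=|p'|$. If $p\ne0$, then $u_n=\omega^n$ with $\omega=p/p'$. Since $e_{p,n}(\omega z)=\omega^ne_{p',n}(z)$, we have $Uf=f(\omega\,\cdot)$, and so $\varphi(\omega z)=\omega\psi(z)$. If $p=0$, then $(H)$ holds with the diagonal operator $U$. By Theorem~\ref{th:nec} the symbols are conjugate, and the conjugating automorphism fixes $0$.
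\end{proof}

\section{Other Banach spaces}\label{sec:other}
When $\varphi'(0)\ne0$, the Hilbert space structure is not needed. Let $X$ be a Banach space, continuously embedded in $\Hol(\D)$, which contains the polynomials and satisfies $\limsup_n\|z^n\|_X^{1/n}\le1$. This covers $H^p$ and $A^p$ for $1\le p<\infty$, the Dirichlet space, the disc algebra, VMOA and the little Bloch space.

\begin{prop}
Let $\varphi(0)=\psi(0)=0$ and $\varphi'(0)\ne0$. If $C_\varphi$ and $C_\psi$ are similar Riesz operators on $X$, then $\varphi$ and $\psi$ are conjugate by a rotation.
\end{prop}
\begin{proof}
Neither symbol is a rotation, since a Riesz operator cannot have infinitely many independent eigenvectors with unimodular eigenvalues. Let $SC_\varphi=C_\psi S$ with $S$ invertible, and let $X_n$ consist of the functions in $X$ vanishing to order at least $n$ at $0$. The first paragraph of the proof of Proposition~\ref{prop:tri} gives $\psi'(0)=\varphi'(0)$ and $SX_n=X_n$.

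Write $Sz^n=z^ng_n$. By the maximum principle, $|g_n(z)|\le C_r\,r^{-n}\|z^n\|_X$ for $|z|\le r<1$. Hence $\limsup|g_n|^{1/n}\le1$ uniformly on compact sets, and $F$ and $K$ are holomorphic on the same domains as before. The same bound for $S^{-1}$ gives $|c_n|^{1/n}\to1$, which replaces \eqref{eq:diag}. For $f\in X$ the series in \eqref{eq:cauchy} converges locally uniformly and has the same Taylor coefficients as $Sf$, so \eqref{eq:cauchy} holds. Finally, $1/(w-\cdot)\in X$ for $|w|>1$. These are the only properties of the space used in the proof of Theorem~\ref{th:key}. Thus $\theta\psi(z)=\varphi(\theta'z)$ for some $\theta,\theta'\in\T$, and $\psi'(0)=\varphi'(0)\ne0$ forces $\theta=\theta'$.
\end{proof}

\end{document}
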